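\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Area-minimizing surfaces without bridges]{Area-minimizing surfaces of arbitrary topology in hyperbolic $3$-space, without bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

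\begin{abstract}
We give a short proof of the theorem of Mart\'in and White that every open, connected, orientable surface is diffeomorphic to a properly embedded, area-minimizing surface in $\h^3$ whose ends have pairwise disjoint limit sets. No bridge principle is used. The ideal boundary is assembled from M\"obius copies of three fixed curves, and the surface is obtained by solving a single asymptotic Plateau problem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The asymptotic Plateau problem prescribes a curve in the sphere at infinity of $\h^3$ and seeks a complete area-minimizing surface with that ideal boundary. Anderson \cite{A1} solved it by geometric measure theory, and he found Jordan curves that force the solution to have large genus \cite{A2}. His method does not tell which topological types occur. Later, de Oliveira and Soret \cite{OS} realized every finite orientable type by a complete stable minimal surface, and A.~Ros conjectured that every open orientable surface has a proper minimal embedding in $\h^3$. Mart\'in and White \cite{MW} proved the conjecture in the following strong form.

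\begin{theo}[Mart\'in--White]\label{main}
Let $S$ be an open, connected, orientable surface. There is a proper embedding of $S$ in $\h^3$ whose image is area-minimizing and for which distinct ends have disjoint limit sets.
\end{theo}

As in \cite{MW}, area is minimized among all competitors, orientable or not.

The proof in \cite{MW} adds the topology one bridge at a time. It rests on a bridge principle at infinity, which requires an analysis of two blow-up limits (minimal strips and minimal skillets) and which carries uniqueness and strict $L^\infty$ stability from each surface to the next. Coskunuzer \cite{C2} extended the result to constant mean curvature and replaced $L^\infty$ stability by a generic uniqueness argument. His proof still uses strips, skillets and an infinite sequence of bridges. We know of no other proof.

The purpose of this paper is to prove Theorem~\ref{main} without any of that machinery. Suppose two curves at infinity each contain a round arc. One can shrink the second curve and splice it into the first, so that the result is exactly a straight line over a long range of scales. In that range every minimizer is close to a totally geodesic plane, so the effect on the topology is a boundary connected sum. Hence we only need three model surfaces: a disk, an annulus, and a torus with one hole. The first two are a plane and a catenoid. The third is provided by the next result.

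\begin{theo}\label{handle}
There is a smooth Jordan curve in $\partial\h^3$, containing a round arc, that bounds a unique area-minimizing surface, and this surface has genus one.
\end{theo}

The curve resembles the seam of a baseball. We find the genus from the signs of the three Jacobi fields given by translations along the coordinate axes. Since there are only three models, one shrinking factor serves for all the splices, and they can all be made at once. No sequence of approximating surfaces has to be controlled, and the only blow-up limit is a plane.

Beyond classical facts such as the maximum principle, we quote three results: interior regularity and compactness for minimizing boundaries, the smoothness of minimal graphs at infinity, and the existence of simple exhaustions. The earlier proofs use all three as well. We use no result of \cite{MW} or \cite{C2}, and we do not reprove the bridge principle, which is of independent interest.

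Several ideas are borrowed. Small annuli and one-holed tori serve as building blocks in the last section of \cite{MW}, where they are both made and joined by bridges. Section~\ref{sec:min} adapts arguments of Anderson \cite{A1}, Hardt and Lin \cite{HL}, and Coskunuzer \cite{C1}. Counting nodal domains of Jacobi fields that come from Killing fields is a familiar technique; see, for instance, \cite{Choe}. Boundary connected sums at infinity were used for Einstein metrics by Mazzeo and Pacard \cite{MP}.

\section{Preliminaries}

Unless we say otherwise, $\h^3$ is the Poincar\'e ball, with coordinates $(x,y,z)$ and ideal boundary $\esf^2$. Bars denote closures in the closed ball $\overline{\h^3}$. A {\bf half-space} is a component of the complement of a totally geodesic plane, and its {\bf base} is the open round disk that it cuts off in $\esf^2$. A {\bf smooth region} is a compact subsurface of $\esf^2$ with smooth boundary.

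\subsection{Simple exhaustions}\label{sec:exh}
By \cite[Section~4]{FMM}, an open, connected, orientable surface $S$ has an exhaustion by compact surfaces $S_0\subset S_1\subset\cdots$, with $S_{n-1}\subset\Int S_n$, such that:
\begin{enumerate}
\item $S_0$ is a disk;
\item each component of $S_n\setminus\Int S_{n-1}$ is an annulus, a pair of pants, or a torus with two holes, and exactly one of its boundary circles lies in $\partial S_{n-1}$.
\end{enumerate}
We call these components the {\bf pieces} of depth $n$, and $S_0$ the piece of depth $0$. The circle in $\partial S_{n-1}$ is the {\bf inner} circle of the piece, and its other boundary circles are {\bf outer}. Each outer circle is the inner circle of exactly one piece, a {\bf child} of the given one. Thus the pieces form a rooted tree. Capping the inner circle of a piece with a disk gives a disk, an annulus, or a torus with one hole.

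\subsection{Limit sets}
Let $M\subset\h^3$ be properly embedded, with a compact exhaustion $C_0\subset C_1\subset\cdots$. An end of $M$ is a nested sequence of unbounded components $U_n$ of $M\setminus C_n$. Its {\bf limit set} is $\bigcap_n\overline{U_n}\subset\esf^2$.

\section{Area-minimizing surfaces}\label{sec:min}

A set $E\subset\h^3$ of locally finite perimeter is {\bf minimizing} if no compactly supported modification lowers its perimeter. We use the following standard facts \cite[Chapter~7]{Simon}.
\begin{enumerate}[(F1)]
\item After a change on a null set, which we always make, $E$ is open and its boundary $M=\partial E$ in $\h^3$ is a smooth, properly embedded, stable minimal surface (possibly empty), with $E$ on exactly one side.
\item A sequence of sets that are minimizing in larger and larger balls has a subsequence that converges in $L^1_{\rm loc}$ to a minimizing set. The boundaries converge smoothly, with multiplicity one, on compact sets.
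\end{enumerate}
By the maximum principle, $M$ has no compact component. Moreover $M$ is area-minimizing among all surfaces, orientable or not. Indeed, a compact portion of $M$ and a competitor with the same boundary together bound, mod $2$, a bounded set $F$, and we may compare $E$ with $E\vartriangle F$. Conversely, a properly embedded surface that is area-minimizing in this sense bounds a minimizing set. We write $\nu$ for the \emph{Euclidean} unit normal of $M$ pointing out of $E$.

\begin{definition}
Let $K\subset\esf^2$, and let $W\subset\esf^2$ be open. A minimizing set $E$ {\bf spans $K$ over $W$} if it contains every half-space with base in $W\cap K$ and is disjoint from every half-space with base in $W\setminus K$. When $W=\esf^2$, we say that $E$ {\bf spans} $K$.
\end{definition}

This condition passes to limits. In particular, if every compact subset of the base of a half-space $H$ eventually lies in $W_i\cap K_i$, and if $E_i$ spans $K_i$ over $W_i$, then any limit of the $E_i$ contains $H$. The analogous statement holds for $W_i\setminus K_i$. Note also that a round disk is spanned only by the corresponding half-space.

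\begin{lemma}[Existence]\label{exist}
Every $K\subset\esf^2$ is spanned by a minimizing set.
\end{lemma}

\begin{proof}
If $H$ is a half-space and $H\setminus F$ is bounded and has positive volume, then replacing $F$ by $F\cup H$ strictly lowers perimeter. To see this, apply the divergence theorem on $H\setminus F$ to the gradient of the distance from $\partial H$, a unit field with positive divergence.

Choose half-spaces $H_1,H_2,\dots$ with bases in $K$ whose union contains every such half-space. Let $E_n$ minimize perimeter among the sets that agree with $H_1\cup\dots\cup H_n$ outside the ball of radius $n$ about $0$. By the first paragraph, applied to $E_n$ and to its complement, $E_n$ contains $H_1,\dots,H_n$ and misses every half-space whose base misses $K$. Now use (F2).
\end{proof}

\begin{lemma}[Generic uniqueness]\label{generic}
Let $K_t$, for $t$ in an interval, be smooth regions with $K_s\subset\Int K_t$ whenever $s<t$. For all but countably many $t$, exactly one minimizing set spans $K_t$.
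\end{lemma}

\begin{proof}
Suppose that $E$ spans $K_s$ and $E'$ spans $K_t$, with $s<t$. Then $E\setminus E'$ is bounded, so $E\cap E'$ is a competitor for $E$, and $E\cup E'$ is a competitor for $E'$. In any large ball,
\[
\Per(E\cap E')+\Per(E\cup E')\le\Per(E)+\Per(E'),
\]
so $E\cap E'$ is minimizing. Its boundary agrees with $\partial E$ outside a compact set, and neither surface has a compact component. By unique continuation they coincide. Thus $E\subset E'$.

If $K_t$ is spanned by two different sets, label them so that $E_t\setminus E_t'$ has positive volume. By the above, these differences are disjoint for different $t$, so there are only countably many of them.
\end{proof}

A set that spans $K$ uniquely is of course invariant under every isometry that preserves $K$.

For the next lemma we quote a theorem of Lin and Tonegawa \cite{Lin,Ton} (see also the introduction of \cite{HJ}). In the upper half-space model $\{z>0\}$ of $\h^3$, suppose that a minimal graph $y=u(x,z)$ is $C^1$ up to $z=0$ and that $u(\cdot,0)$ is smooth. Then $u$ is smooth up to $z=0$. We will only need that it is $C^2$.

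\begin{lemma}[Behavior at infinity]\label{boundary}
Let $K$ be a smooth region with boundary $\Gamma$, and let $E$ span $K$ over $W$. Then $M\cup(\Gamma\cap W)$ is a smooth surface with boundary, closed in $\h^3\cup W$, and along $\Gamma\cap W$ the normal $\nu$ is the outer unit normal of $K$ in $\esf^2$. If sets $E_i$ that span $K$ over $W$ converge to $E$, then $\overline{M_i}\to\overline M$ in $C^1$ on compact subsets of $\h^3\cup W$.
\end{lemma}

\begin{proof}
All the surfaces avoid a fixed neighborhood of each point of $W\setminus\Gamma$. Near $q\in\Gamma\cap W$, use the upper half-space model with $q=0$ and $K=\{y\le\psi(x)\}$, where $\psi(0)=\psi'(0)=0$. Disks of a fixed radius touch $\Gamma$ from both sides. The half-spaces over them show that, in a fixed neighborhood of $q$, every $F$ spanning $K$ over $W$ satisfies
\begin{equation}\label{trap}
\{y<\psi(x)-Cz^2\}\subset F\subset\{y<\psi(x)+Cz^2\}.
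\end{equation}
Take any such sets $F_j$, and points $p_j\in\partial F_j$ converging to a point $(x_0,\psi(x_0),0)$ near $q$. Translate horizontally and dilate so as to move $p_j$ to $(0,0,1)$. By \eqref{trap}, the resulting sets converge to $\{y<\psi'(x_0)x\}$. By (F2), $\nu(p_j)$ converges to the outer normal of $K$ at the limit point.

Consequently the $y$-component of $\nu$ exceeds $1/2$ in a box around $q$ that is independent of $F$. A segment in the box parallel to the $y$-axis can leave $F$ but cannot enter it. With \eqref{trap}, this shows that $\partial F$ is a graph $y=u(x,z)$ there. Furthermore $(u,Du)\to(\psi,\psi',0)$ as $z\to0$, uniformly in $x$ and in $F$. The quoted theorem gives smoothness, and the uniformity together with (F2) gives $C^1$ convergence.
\end{proof}

\section{Minimal annuli and handles}

In this section we produce the two nontrivial models. The first lemma will show that they are not made of disks, and the second will bound the genus from above.

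\begin{lemma}\label{thin}
There is an $\eta>0$ with the following property. If $E$ spans $K$ and $K$ lies within distance $\eta$ of a great circle, then $0\notin\overline E$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\eta\to0$ and with a fixed great circle. A limit of these sets misses two complementary half-spaces, so it is empty. By (F2), the sets eventually miss a neighborhood of $0$, a contradiction.
\end{proof}

Killing fields of $\h^3$ extend smoothly to $\overline{\h^3}$. If $E$ spans a smooth region and $V$ is a Killing field, let $f_V=V\cdot\nu$ (Euclidean product). This is a smooth function on $\overline M$, and $f_V/(1-|p|^2)$ is a Jacobi field on $M$.

\begin{lemma}\label{nodal}
Suppose that $E$ spans a smooth region with boundary $\Gamma$, and that $f_V|_\Gamma$ has only simple zeros. Then every component of $\{f_V\ne0\}\subset\overline M$ meets $\Gamma$.
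\end{lemma}

\begin{proof}
Near a zero on $\Gamma$, the function $f_V$ and a defining function of $\Gamma$ are coordinates on $\overline M$. Hence a component $D$ whose closure meets $\Gamma$ must itself meet $\Gamma$. So suppose that $D$ has compact closure in $M$. Restrict the Jacobi field to $D$ and extend it by zero. The resulting function has zero second variation, so by stability it is again a Jacobi field. It has compact support and the components of $M$ are noncompact, which contradicts unique continuation.
\end{proof}

The annulus is one of the classical catenoids \cite{Mori}, but we will not need a formula for it.

\begin{proposition}\label{annulus}
For some $t>0$, the band $\{|z|\le t\}\subset\esf^2$ is spanned by exactly one minimizing set, and $\overline M$ is an annulus.
\end{proposition}

\begin{proof}
By Lemmas~\ref{generic} and~\ref{thin}, we can choose $t$ so that $E$ is unique and $0\notin\overline E$. If $\overline M$ were disconnected, each of its two components would be bounded by a round circle, and so would be a plane by the maximum principle. Then $E$ would be the region between these planes, which contains $0$. Thus $\overline M$ is connected and has two boundary circles. By uniqueness it is a surface of revolution, so it is an annulus.
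\end{proof}

The next theorem is Theorem~\ref{handle} in the language of Section~\ref{sec:min}.

\begin{theorem}\label{torus}
There is a smooth region $K$, whose boundary $\Gamma$ is a Jordan curve containing a round arc, such that exactly one minimizing set spans $K$ and $\overline M$ is a torus with one hole.
\end{theorem}

\begin{proof}
{\bf The curve.} Let $\phi$ be a smooth, positive, even function with $\phi''>0$ on $(-3,3)$ and $\phi(s)=|s|-2$ for $|s|\ge3$. By rounding off $\max\{|s|-2,0\}$, we can make $\phi(1)$ as small as we wish. Let $K_0$ be the closure in $\esf^2$ of
\[
\bigl\{z>0,\ |y|\le z\,\phi(x/z)\bigr\}\ \cup\ \bigl\{z<0,\ |x|\ge|z|\,\phi(y/|z|)\bigr\}.
\]
Near the equator both conditions read $|y|\le|x|-2z$. Hence $\Gamma=\partial K_0$ is smooth and contains arcs of great circles. The part of $\Gamma$ in the quadrant $Q=\{x\ge0,\ y\ge0\}$ is a single arc. It consists of the radial projections of the curves
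\[
(s,\phi(s),1)\qquad\text{and}\qquad(\phi(s),s,-1),\qquad s\ge0,
\]
joined at the equator. Along these curves, the outer normal $\nu=(\nu_1,\nu_2,\nu_3)$ is a positive multiple of
\[
(-\phi',\,1,\,s\phi'-\phi)\qquad\text{and}\qquad(-1,\,\phi',\,s\phi'-\phi),
\]
respectively. The function $s\phi'-\phi$ has derivative $s\phi''$ and increases from $-\phi(0)$ to $2$. Therefore:
\begin{enumerate}[(a)]
\item The region is invariant under $x\mapsto-x$ and $y\mapsto-y$. Its interior contains $(0,0,1)$ and $(\pm1,0,0)$, and it omits $(0,0,-1)$. Its boundary $\Gamma$ is a Jordan curve that meets $\{x=0\}$ in two points.
\item On $\Gamma$, $\nu_1$ has the sign of $-x$, and $\nu_2$ has the sign of $y$. Their zeros are simple.
\item The zeros of $\nu_3$ on $\Gamma$ are simple, and exactly two of them lie on the arc $\Gamma\cap Q$.
\end{enumerate}

Next we choose $\phi$. Let $T$ be the hyperbolic translation along the $z$-axis that takes $(0,0,\tau)$ to $0$. Fix $\tau<1$ so that $T$ carries $\esf^2\cap\{z\le3/4\}$ to within $\eta/2$ of the south pole. The rest of $K_0$ lies in $\{|y|\le\phi(1)\}$, and $T$ preserves the great circle $\{y=0\}$. So if $\phi(1)$ is small, $T(K_0)$ lies within $\eta/2$ of that circle. The map $(x,y,z)\mapsto(y,x,-z)$ exchanges the two sides of $\Gamma$, so $T^{-1}(\esf^2\setminus K_0)$ likewise lies within $\eta/2$ of $\{x=0\}$. Applying Lemma~\ref{thin} to $E$ and to its complement, we get:
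\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item If $E$ spans the region, then $(0,0,-\tau)\in E$ and $(0,0,\tau)\notin\overline E$.
\end{enumerate}

Finally, let $K_t$ be the image of $K_0$ under the flow on $\esf^2$ induced by the linear maps $(x,y,z)\mapsto(e^{-t}x,e^ty,z)$. On $\partial K_0$ the flow has normal velocity $-x\nu_1+y\nu_2>0$, so $K_s\subset\Int K_t$ for $s<t$. The flow takes great circles to great circles and multiplies the components of $\nu$ by positive factors. Thus it preserves (a)--(c), and (d) holds for small $t$ by the same argument as before. By Lemma~\ref{generic}, we can fix $K=K_t$ that satisfies (a)--(d) and is spanned by exactly one minimizing set $E$. From now on $\Gamma=\partial K$.

\medskip
\noindent{\bf The surface.} The set $E$ is invariant under both reflections. The surface $\overline M$ is connected, because each of its components meets $\Gamma$. For a unit vector $e$, the translations along the diameter $\R e$ are generated by the Killing field
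\[
p\mapsto\tfrac12(1+|p|^2)\,e-(p\cdot e)\,p.
\]
Let $X,Y,Z$ be these fields for the three coordinate axes. Since $\nu$ is tangent to $\esf^2$ along $\Gamma$, the functions $f_X,f_Y,f_Z$ restrict on $\Gamma$ to $\nu_1,\nu_2,\nu_3$. So Lemma~\ref{nodal} applies to all three. By symmetry, $f_X$ is odd in $x$, $f_Y$ is odd in $y$, and $f_Z$ is even in both.

\begin{claim}\label{signs}
On $\overline M$, we have $f_X<0$ where $x>0$, and $f_Y\neq0$ where $y\neq0$.
\end{claim}

A component of $\{f_X\ne0\}$ that meets $\{x>0\}$ stays in that set, and it reaches $\Gamma$. By (b), $f_X$ is negative on it. Hence $f_X\le0$ where $x>0$, and the strong maximum principle makes the inequality strict. The same argument applies to $f_Y$.

\medskip
Let $P$ be the closed disk $\{x=0\}$, and let $M^+=\overline M\cap\{x\ge0\}$. By symmetry, $\overline M$ meets $P$ orthogonally. Every orbit of $X$, other than the fixed points $(\pm1,0,0)$, meets $P$ exactly once. Let $\pi:M^+\to P$ be the projection along these orbits.

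\begin{claim}\label{graph}
The map $\pi$ is an embedding.
\end{claim}

By Claim~\ref{signs}, an orbit can meet $\overline M\cap\{x>0\}$ only by crossing transversally into $\overline E$. It therefore does so at most once, and not at all if it passes through $E\cap P$. So $\pi$ maps $\overline M\cap\{x>0\}$ injectively onto a relatively open subset of $P$ that misses $E\cap P$. This subset also misses the closure of $E\cap P$, which contains $\overline M\cap P$. Since $\pi$ is the identity on $\overline M\cap P$, the claim follows.

\medskip
At a point of the $z$-axis, symmetry forces $\nu=(0,0,\pm1)$. Thus $\overline M$ crosses the axis transversally, at points $a_1,\dots,a_m$ that we list from bottom to top.

\begin{claim}\label{count}
If $\overline M$ has genus $g$, then $m=2g+1$.
\end{claim}

By (a), $\overline M\cap P$ consists of one arc and some number $k$ of circles. The surface $M^+$ is connected, has $k+1$ boundary components, and is planar by Claim~\ref{graph}. Hence $\chi(\overline M)=2(1-k)-1$, so $k=g$.

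The orbits of $Y$ foliate the interior of $P$ by parallel copies of a line, so each of the circles is tangent to one of them somewhere. At that point $f_Y=0$, and hence $y=0$ by Claim~\ref{signs}. Thus each circle meets the $z$-axis, and so it is invariant under $y\mapsto-y$. This reflection has two fixed points on each circle and one on the arc. The fixed points are the $a_i$, which proves the claim.

\begin{claim}
$m=3$.
\end{claim}

By (a) and (d), a point moving up the $z$-axis starts outside $E$, enters it, leaves it, and enters it again. So $m\ge3$.

The numbers $f_Z(a_i)$ are nonzero and alternate in sign. By Lemma~\ref{nodal}, there is a path $\gamma_i$ in $\overline M$ from $a_i$ to a point $b_i\in\Gamma$ along which $f_Z\ne0$. Applying the map $(x,y,z)\mapsto(|x|,|y|,z)$, we may assume that $\gamma_i\subset Q$. Consecutive paths are disjoint, since $f_Z$ has opposite signs on them.

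Now $\pi$ embeds $\overline M\cap Q$ in the half-disk $P\cap\{y\ge0\}$. It fixes the points $a_i$, which lie in order on the diameter, and it maps the arc $\Gamma\cap Q$ into the semicircle. Because $\pi(\gamma_i)$ and $\pi(\gamma_{i+1})$ are disjoint, $\pi(b_{i+1})$ lies above $\pi(b_i)$. So $b_1,\dots,b_m$ occur in this order along $\Gamma\cap Q$, and $\nu_3$ changes sign at least $m-1$ times on that arc. By (c), $m\le3$.

\medskip
The last two claims give $g=1$.
\end{proof}

\section{Connected sums at infinity}

In this section we show that the topology of a model, away from finitely many marked points, is unaffected by \emph{arbitrary} changes of the boundary data very near those points.

We write the upper half-space model as $\C\times(0,\infty)$. The complex coordinate is $w$, and $\rho$ is the Euclidean distance to the origin.

\begin{lemma}\label{neck}
There is a $\delta\in(0,1)$ with the following property. If $E$ spans $\{\im w\ge0\}$ over $\{\delta r<|w|<r/\delta\}$, then $\overline M$ meets the hemisphere $\{\rho=r\}$ transversally, in a single arc with endpoints $w=\pm r$.
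\end{lemma}

\begin{proof}
By dilating, we may assume $r=1$. A sequence of counterexamples with $\delta\to0$ subconverges to the half-space over $\{\im w>0\}$. By Lemma~\ref{boundary}, the surfaces converge in $C^1$, near the closed hemisphere, to a vertical half-plane. This is a contradiction.
\end{proof}

\begin{definition}
A {\bf block} is a smooth region $K$ that is spanned by exactly one minimizing set $E$, together with finitely many {\bf marked points} of $\Gamma=\partial K$ near which $\Gamma$ is round. For each marked point $q$ we fix upper half-space coordinates, with associated functions $w_q$ and $\rho_q$, in which $q$ is the origin. We require that the half-balls $\{\rho_q\le1\}$ be disjoint, and that $K$ coincide with $\{\im w_q\ge0\}$ on $\{|w_q|\le1\}$.
\end{definition}

Such coordinates always exist: straighten the round arc by a M\"obius map and then dilate. Given a block and $\eps>0$, put
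\[
W_\eps=\{\rho_q>\eps^2\text{ for all }q\}\subset\esf^2,
\qquad
\Omega_\eps=\{\rho_q\ge\eps\text{ for all }q\}\subset\overline{\h^3}.
\]

\begin{theorem}\label{local}
Given a block, the following holds for all sufficiently small $\eps$. If $E'$ is any minimizing set that spans $K$ over $W_\eps$, and $M'=\partial E'$, then $\overline{M'}\cap\Omega_\eps$ is homeomorphic to $\overline M$. Its boundary is obtained from $\Gamma$ by replacing each segment $\Gamma\cap\{\rho_q\le\eps\}$ by a single arc
\[
\alpha_q=\overline{M'}\cap\{\rho_q=\eps\}.
\]
\end{theorem}

\begin{proof}
Let $\eps<\delta$. Lemma~\ref{neck} applies to $E'$, in the coordinates at $q$, for every $r\in[\eps,\delta]$. Thus $\rho_q$ fibers $\overline{M'}\cap\{\eps\le\rho_q\le\delta\}$ by arcs, and this set is a rectangle. This gives the description of the boundary, and shows that $\overline{M'}\cap\Omega_\eps$ is homeomorphic to $\overline{M'}\cap\Omega_\delta$. The lemma applies to $E$ for every $r\in(0,\delta]$, so $\overline M\cap\{\rho_q\le\delta\}$ is a half-disk. Hence $\overline M$ is homeomorphic to $\overline M\cap\Omega_\delta$.

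It remains to compare $\overline{M'}\cap\Omega_\delta$ with $\overline M\cap\Omega_\delta$. Suppose that $E_i$ spans $K$ over $W_{\eps_i}$, where $\eps_i\to0$. The marked points lie on $\Gamma$, so every subsequential limit spans $K$, and therefore equals $E$. By Lemma~\ref{boundary}, $\overline{M_i}\to\overline M$ in $C^1$ near $\Omega_\delta$. Since $\overline M$ is transverse to the hemispheres $\{\rho_q=\delta\}$, the surfaces $\overline{M_i}\cap\Omega_\delta$ and $\overline M\cap\Omega_\delta$ are homeomorphic for large $i$.
\end{proof}

\section{Properly embedded area-minimizing surfaces in $\h^3$}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a round disk, the band of Proposition~\ref{annulus}, and the region of Theorem~\ref{torus}. Make each of them into a block by marking one point, an {\bf output}, on each boundary component, and one further point, the {\bf input}. The {\bf root block} is a round disk with one output and no input. Fix $\eps<1$ so that Theorem~\ref{local} holds for these four blocks.

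\medskip
\noindent{\bf The boundary data.} Decompose $S$ into pieces as in Section~\ref{sec:exh}. To $S_0$ assign the root block. To every other piece $v$ assign a copy of the block whose surface is $v$ with its inner circle capped. Match the outputs of each block with the outer circles of its piece, and hence with the children of that piece.

We position the blocks in order of depth, starting with the root block. If $v'$ is the child of $v$ at the output $q$, and $p$ is the input of $v'$, we move the block of $v'$ by the isometry that makes
\[
w_p\,w_q=-\eps^2,\qquad\text{and hence}\qquad\rho_p\,\rho_q=\eps^2.
\]
Write $K_v,W_v,\Omega_v$ for the sets $K,W_\eps,\Omega_\eps$ of the block of $v$, once it is in position.

The map $w\mapsto-\eps^2/w$ preserves the upper half-plane, so $K_v$ and $K_{v'}$ agree on $\{\eps^2<|w_q|<1\}$. Also $W_{v'}\subset\{\rho_q<1\}$, and for each output $q'$ of $v'$,
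\begin{equation}\label{nested}
\{\rho_{q'}\le1\}\subset\{\rho_p>1\}=\{\rho_q<\eps^2\}.
\end{equation}
It follows that two of the sets $W_v$ can meet only if they belong to a parent and its child, and then the two regions agree on the overlap. So $K_*=\bigcup_v(K_v\cap W_v)$ agrees with $K_v$ on $W_v$, for every $v$.

By Lemma~\ref{exist}, some minimizing set spans $K_*$. Its boundary $\Sigma$ is a properly embedded, area-minimizing surface. We show that $\Sigma$ has the remaining properties.

\medskip
\noindent$\bullet$ \emph{$\Sigma$ is diffeomorphic to $S$.} By Theorem~\ref{local}, $\Sigma_v:=\overline\Sigma\cap\Omega_v$ is homeomorphic to the surface of the block of $v$. Each of its boundary circles contains the arc $\alpha_q$ of exactly one output $q$. If $v'$ is the child at $q$, then $\Sigma_v\cap\Sigma_{v'}=\alpha_q=\alpha_p$, and there are no other intersections between these surfaces.

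Let $N_n$ be the union of the $\Sigma_v$ of depth at most $n$. By induction, $N_n$ is a compact surface, and each of its boundary circles contains the arc $\alpha_q$ of exactly one output $q$ of depth $n$. Its interior is
\[
\Int N_n=\Sigma\setminus\bigcup_q B_q,\qquad B_q=\{\rho_q\le\eps\},
\]
where $q$ runs over the outputs of depth $n$. By \eqref{nested}, a path from a fixed point of $\h^3$ to such a $B_q$ must, for large $n$, cross at least $n/2$ disjoint shells $\{\eps<\rho_{q'}<1\}$. Each shell has hyperbolic width $\log(1/\eps)$. Hence the increasing open sets $\Int N_n$ cover $\Sigma$.

Let $C_n$ be $N_n$ with an open collar of its boundary removed. Choose the collars so thin that $C_n\subset\Int C_{n+1}$ and that the $C_n$ exhaust $\Sigma$. Let $A_q$ be the closed collar of the circle of $\partial N_n$ that contains $\alpha_q$.

The components of $N_{n+1}\setminus\Int C_n$ are the surfaces $A_q\cup\Sigma_{v'}$, where $v'$ is the child at $q$. Gluing an annulus to $\Sigma_{v'}$ along a boundary arc has the same effect as removing an open disk from $\Sigma_{v'}$. Thus $A_q\cup\Sigma_{v'}$ is homeomorphic to the piece $v'$, and so is the corresponding component of $C_{n+1}\setminus\Int C_n$.

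So $C_0$ is a disk, and $C_{n+1}$ is obtained from $C_n$ by attaching the same pieces, to the corresponding circles, as in the passage from $S_n$ to $S_{n+1}$. A homeomorphism $S_0\to C_0$ therefore extends, piece by piece, to a homeomorphism $S\to\Sigma$ that takes each $S_n$ onto $C_n$. Homeomorphic surfaces are diffeomorphic.

\medskip
\noindent$\bullet$ \emph{Distinct ends have disjoint limit sets.} As $q$ runs over the outputs of depth $n$, the compact sets $A_q\cup B_q\subset\overline{\h^3}$ cover $\Sigma\setminus C_n$. They are pairwise disjoint, because $B_q\cap N_n=\alpha_q\subset A_q$. The set $\Sigma\setminus C_n$ has one component for each circle of $\partial C_n$, and the component adjacent to the inner circle of $A_q$ lies in $A_q\cup B_q$. Two distinct ends lie in different components for large $n$. Their limit sets then lie in two different sets $A_q\cup B_q$, and so are disjoint.
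\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. {\bf 69} (1982), 477--494.

\bibitem{A2} M. T. Anderson, \emph{Complete minimal hypersurfaces in hyperbolic $n$-manifolds}, Comment. Math. Helv. {\bf 58} (1983), 264--290.

\bibitem{Choe} J. Choe, \emph{Index, vision number and stability of complete minimal surfaces}, Arch. Rational Mech. Anal. {\bf 109} (1990), 195--212.

\bibitem{C1} B. Coskunuzer, \emph{On the number of solutions to the asymptotic Plateau problem}, arXiv:math/0505593.

\bibitem{C2} B. Coskunuzer, \emph{$H$-surfaces with arbitrary topology in hyperbolic $3$-space}, J. Geom. Anal. {\bf 27} (2017); arXiv:1311.4629.

\bibitem{FMM} L. Ferrer, F. Mart\'in and W. H. Meeks III, \emph{Existence of proper minimal surfaces of arbitrary topological type}, Adv. Math. {\bf 231} (2012), 378--413; arXiv:0903.4194.

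\bibitem{HJ} Q. Han and X. Jiang, \emph{Boundary regularity of minimal graphs in the hyperbolic space}, arXiv:1412.7608.

\bibitem{HL} R. Hardt and F.-H. Lin, \emph{Regularity at infinity for area-minimizing hypersurfaces in hyperbolic space}, Invent. Math. {\bf 88} (1987), 217--224.

\bibitem{Lin} F.-H. Lin, \emph{On the Dirichlet problem for minimal graphs in hyperbolic space}, Invent. Math. {\bf 96} (1989), 593--612; erratum, {\bf 187} (2012), 755--757.

\bibitem{MW} F. Mart\'in and B. White, \emph{Properly embedded, area-minimizing surfaces in hyperbolic $3$-space}, J. Differential Geom. {\bf 97} (2014), 515--544; arXiv:1302.5159.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Maskit combinations of Poincar\'e--Einstein metrics}, Adv. Math. {\bf 204} (2006), 379--412.

\bibitem{Mori} H. Mori, \emph{Minimal surfaces of revolution in $H^3$ and their global stability}, Indiana Univ. Math. J. {\bf 30} (1981), 787--794.

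\bibitem{OS} G. de Oliveira and M. Soret, \emph{Complete minimal surfaces in hyperbolic space}, Math. Ann. {\bf 311} (1998), 397--419.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. {\bf 3}, Canberra, 1983.

\bibitem{Ton} Y. Tonegawa, \emph{Existence and regularity of constant mean curvature hypersurfaces in hyperbolic space}, Math. Z. {\bf 221} (1996), 591--615.

\end{thebibliography}

\end{document}
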